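# Orbital Freezing in the Tunneling Regime of FeCr₂S₄ Studied by Exact Response Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the dielectric response of Jahn-Teller orbitals that feel random strains and interact through the elastic field of a three-dimensional crystal. The orbitals may tunnel incoherently at arbitrary bounded rates, either singly or in bounded groups that change the net distortion. As $T\to0$, the static relaxation strength stays positive, but the part accessible at any fixed frequency vanishes. The time needed to relax any fixed fraction of the static strength grows at least as fast as an Arrhenius law. Such tunneling therefore cannot suppress the kinetic glass transition, contrary to the interpretation given to the spectra of FeCr₂S₄. For summable interactions, a tunneling line of finite strength does survive.

---

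A glass forms when relaxation becomes slower than observation. Besides molecular positions and spins, this can happen to electric dipoles and elastic quadrupoles on a regular lattice [1], and to Jahn-Teller (JT) distortions [2]. Each of these moments turns over a small local barrier, through which it can also tunnel. Tunneling persists at zero temperature, so it is natural to ask whether it can prevent freezing.

The spinel FeCr₂S₄ is regarded as an example. Its single crystals form an orbital glass [3], which later work linked to disorder [4]. Fichtl *et al.* followed a dielectric relaxation in this state over six decades and found that its time constant levels off near 0.1 s [5]. They concluded that part of the orbitals freeze, while tunneling keeps the rest mobile and may prevent the conventional glass criterion $\tau=100$ s from ever being met [5,6]. Two kinds of theory support this view. Independent tunneling centers keep a finite relaxation strength at low temperature [7]. Strong coherent tunneling removes the static transition of mean-field Ising glasses [8], as recently proved for all temperatures [9].

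Neither theory contains the $r^{-3}$ elastic interaction. Efros and Shklovskii showed that long-range forces deplete soft excitations and dress the remaining ones with polaron clouds [10]. For $r^{-3}$ forces, self-consistent arguments predict a logarithmic "dipole gap" [11,12], which is seen in simulations [13] and has been included in mean-field rate equations [14]. A logarithmic gap by itself, however, only reduces the mean jump rate by a logarithm.

Here we show that the elastic interaction forces an exponential divergence of the relaxation time, even if the tunneling rate is independent of temperature. The pair-stability idea and the picture of dressing are taken from Refs. [10,11]. The new result is the bound on the many-body dynamics, which needs no mean-field closure and no expansion in the coupling. It is a theorem about a model, and no measurements or simulations are reported.

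In FeCr₂S₄ the tetrahedral Fe²⁺ ions form a diamond lattice. The JT distortion of each $e$ doublet has three wells, $s_i=1,2,3$, belonging to the cubic axes. On a periodic crystal of $L^3$ cells we take

$$H(s)=\sum_i h_i(s_i)+\sum_{i<j}J_{ij}(s_i,s_j).\tag{1}$$

We set $k_B=1$ and $\beta=1/T$, and measure energies in units of the width of the random strains. The Gibbs distribution of one sample is $\pi$. The symbols $\Pr$ and $\langle\cdot\rangle$ include the disorder average.

The dynamics consists of *moves*. A move $\alpha$ changes every orbital in a finite set $A$, from a pattern $\sigma$ to a pattern $\sigma'$. Up to translations there are finitely many moves, and each has its reverse. Their rates obey detailed balance and are at most $\Gamma$. Otherwise the rates may depend arbitrarily on temperature, disorder and configuration, so activated jumps and phonon-assisted tunneling are both included. The energy cost of a move is

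$$\Delta_\alpha=X_\alpha(s)+\sum_{k\in A}[h_k(\sigma'_k)-h_k(\sigma_k)]+\text{const},\qquad X_\alpha=\sum_{j\notin A}v_j(s_j),\tag{2}$$

where $v_j(a)=\sum_{k\in A}[J_{kj}(\sigma'_k,a)-J_{kj}(\sigma_k,a)]$. Equation (2) defines $\Delta_\alpha$ for every $s$, whatever the pattern on $A$. We make three assumptions, with constants independent of $L$.

(i) The $h_i(a)$ are independent, with a density $\rho$ satisfying $|\rho'|\le\rho$ and $\Pr(|h|>y)\le C/y$. The Lorentzian produced by dilute defects [15] is an example. It follows that $\rho(x+y)\ge e^{-|y|}\rho(x)$ and $\rho\le1/2$.

(ii) The symmetric matrix $J$, with indices $(i,a)$ and $(j,b)$, is translation invariant and has bounded operator norm.

(iii) Write the cost of performing $\alpha$ together with its translate by $j\in\mathbb Z^3$ as $\Delta_\alpha+\Delta_{\alpha+j}+I_\alpha(j)$. For each move there is an open cone of directions in which $I_\alpha(j)\le-u|j|^{-3}$ for $r_0\le|j|\le L/r_0$, with $u>0$. Since $I_\alpha$ is even, the cone can be taken symmetric.

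The standard phonon-mediated JT interaction [16] has properties (ii) and (iii). An orbital couples to acoustic modes at order $q$, and their stiffness is of order $q^2$. Thus the Fourier transform of $J$ is bounded, which is (ii).

At large distance, $I_\alpha$ is the interaction of two equal force dipoles $P$, up to $O(r^{-4})$ and image terms $O(L^{-3})$. Here $P$ is the diagonal, traceless change of the elastic dipole in the move. The transform of this interaction is proportional to $-(P\hat q)\cdot\Lambda(\hat q)^{-1}P\hat q$, with $\Lambda$ the acoustic tensor. Any smooth function of $\hat q$ is, up to an additive constant, the transform of a kernel $\Omega(\hat r)/r^3$ with smooth $\Omega$ of zero angular mean [17]. Along the cubic axes our function equals $-P_{mm}^2/C_{11}$, and these three values cannot coincide for traceless $P\ne0$. Hence $\Omega$ is not identically zero and is negative in some cone.

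So (iii) holds for every move that changes the occupation numbers of the three wells, and in particular for every single reorientation. Arbitrary finite-range exchange, frustrated or not, and a uniform spin-orbit splitting of the wells may be added to $J$.

An $e$ doublet at an ideal tetrahedral site has no electric dipole, because $E\otimes E$ does not contain $T_2$. We therefore give the wells defect-induced dipoles, whose components along the field have zero mean and variance $p^2$ and are independent of each other and of the other disorder. Averaging over them removes all intersite terms from the fluctuation-dissipation relation. For a density $n$ of orbitals, the permittivity developed at time $t$ after a field step is then $(np^2/\varepsilon_0)\chi(t)$, with

$$\chi(t)=\beta\Pr[s_0(t)\ne s_0(0)],\qquad \chi_s=\beta\sum_b\langle\pi_b(1-\pi_b)\rangle.\tag{3}$$

Here $\chi_s$ is the equilibrium value, $\pi_b=\pi(s_0=b)$, and an average over the position of site 0 is understood.

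Our main result is the following. *Assume (i)–(iii), and let $E_t=T\ln(e+\Gamma t)$. There are positive constants $c$, $C$ and $E_0$, independent of $T$, $L$, $\Gamma$ and the rates, such that for $E_t\le E_0$ and $L\ge1/T$,*

$$\chi_s\ge c,\qquad \chi(t)\le\frac{C}{\sqrt{\ln(1/E_t)}}.\tag{4}$$

*Consequently, for $0<f<1$, the time $\tau_f$ at which $\chi(t)$ reaches $f\chi_s$ satisfies*

$$\tau_f\ge\Gamma^{-1}\left(e^{E_f/T}-e\right),\qquad E_f=e^{-C'/f^2}.\tag{5}$$

Equation (5) follows by solving Eq. (4) for $t$, with $C'$ a sufficiently large constant. The derivation of Eq. (4) first bounds the probability that a move is cheap. It then extends this bound to configurations of exponentially small weight, which control the long-time dynamics. Below, $c$ and $C$ may change from line to line, and $E$ is an energy with $\sqrt T\le E\ll1$. In particular, $\beta E\ge1/E$.

We need three elementary facts. First, assumption (ii) gives $\sum_{j,a}v_j(a)^2\le C$. It also bounds the sum over $i$ and $a$ of $[\sum_jJ_{ij}(a,s_j)]^2$ by $CL^3$ in every configuration. Translation invariance then gives $\langle X_\alpha^2\rangle\le C$.

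Second, if a one-to-one map lowers the energy of every configuration in some set by at least $y$, that set has Gibbs probability at most $e^{-\beta y}$.

Third, condition on $s$ and on all disorder except $x=h_k(b)$. If $s_k\ne b$, the conditional density of $x$ is $m(x)\propto\rho(x)/Z(x)$, where the partition function $Z$ decreases with $x$. Hence

$$m(x+y)\ge e^{-y}m(x)\qquad(y\ge0).\tag{6}$$

If $s_k=b$, then $m\propto\rho\,e^{-\beta x}/Z$, and Eq. (6) holds with $x-y$ in place of $x+y$. Integration over $y$ gives $m\le1$ in both cases, a bound of Wegner type [18].

We now establish the dipole gap in the form needed here:

$$\Pr(s_A=\sigma,\ \Delta_\alpha\le E)\le\frac{CE}{\sqrt{\ln(1/E)}}.\tag{7}$$

Fix $k\in A$ and write $\Delta_j=\Delta_{\alpha+j}$. Let $m_j$ be the conditional density of $\Delta_j$, given $s$ and all disorder except $x_j=h_{k+j}(\sigma'_k)$. When $s_{A+j}=\sigma$, it obeys Eq. (6). Define the stationary random field

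$$g_j=\mathbf 1\{s_{A+j}=\sigma\}\,m_j(E)\in[0,1].$$

By Eq. (6) and the second fact, the left side of Eq. (7) is at most $2Ee^{2E}\langle g_0\rangle+e^{-\beta E}$. It suffices to bound $\langle g_0\rangle$.

Choose an integer $d$ so large that the translates of $A$ by $d\mathbb Z^3$ are disjoint. Let $S$ consist of the $j\in d\mathbb Z^3$ in the cone of (iii) with $|j|\ge r_0$ and $\theta_j\equiv u|j|^{-3}\ge8E$. Then $|S|\le C/E$. Consider the random set

$$V=\{j\in S:\ s_{A+j}=\sigma,\ \Delta_j\le\theta_j/2\}.$$

The set $V\setminus\{j\}$ does not depend on $x_j$. By Eq. (6), the conditional probability of $j\in V$ is at least $c\,\theta_jg_j$. The events $V=\{j\}$ are disjoint, so

$$1\ge c\sum_{j\in S}\theta_j\langle g_j\mathbf 1_{V=\emptyset}\rangle\ge c\sum_{j\in S}\theta_j\left[\langle g_0g_j\rangle-\langle g_0\mathbf 1_{V\ne\emptyset}\rangle\right].\tag{8}$$

Since $V$ does not depend on $x_0$, Eq. (6) also gives

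$$\langle g_0\mathbf 1_{j\in V}\rangle\le\frac eE\Pr(s_A=\sigma,\ \Delta_0\le2E,\ j\in V)\le\frac eE\,e^{-2\beta E}.$$

The last step uses the fact that the double move changes the energy by at most $2E+\theta_j/2-\theta_j\le-2E$. The subtracted terms in Eq. (8) therefore total at most $CE^{-3}e^{-2/E}$, and

$$\sum_{j\in S}\theta_j\langle g_0g_j\rangle\le C.\tag{9}$$

To bound this sum from below, take a nonzero even Lipschitz function $0\le\varphi\le1$, supported in the part of the cone with $1<|z|<2$. For $j=dz$ with $z\in\mathbb Z^3$, set

$$K_j=\frac{u}{8d^3}\sum_l8^{-l}\varphi(z/2^l).$$

The sum runs over the dyadic shells that fit within the radial range of $S$, of which there are at least $c\ln(1/E)$. Then $K$ is supported on $S$, $K_j\le\theta_j$, and its Fourier transform satisfies $\hat K(0)\ge c\ln(1/E)$.

Let $q\in[-\pi,\pi]^3$ be the wave vector conjugate to $z$. Shell $l$ contributes a nonnegative amount to $\hat K(q)$ if $2^l|q|\le1/2$. Otherwise, summation by parts bounds its contribution in modulus by $C/(2^l|q|)$. Summing this geometric series gives $\hat K(q)\ge-C$.

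The power spectrum of $g_j$ is nonnegative, has total weight at most 1, and has weight at least $\langle g_0\rangle^2$ at zero wave vector. Therefore

$$\sum_jK_j\langle g_0g_j\rangle\ge c\,\langle g_0\rangle^2\ln(1/E)-C.$$

Together with Eq. (9), this proves Eq. (7).

Equation (7) is not yet enough. Within a time of order $e^{\beta E}/\Gamma$, an orbital can wait for a fluctuation of probability $e^{-\beta E}$ that makes its move cheap. We must show that for most thermally active orbitals even such fluctuations are absent.

Fix a well $b$ and put $x=h_0(b)$. Then $\pi_b=[1+e^{\beta(x-x^*)}]^{-1}$, where $x^*$ depends only on the other disorder. Let $\pi^*$ and $\Delta^*$ be the Gibbs distribution and the cost (2) at $x=x^*$. For a move with $0\in A$ and $\sigma'_0=b$, define the event

$$B_\alpha=\{\pi^*(s_A=\sigma,\ \Delta^*\le E)\ge e^{-\beta E}\},$$

which does not depend on $x$. We claim that

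$$\langle\rho(x^*)\mathbf 1_{B_\alpha}\rangle\le\frac C{\sqrt{\ln(1/E)}}.\tag{10}$$

The idea is that a small change of the disorder makes the rare configurations typical, so that Eq. (7) applies to them. Put

$$\delta=E^{1/3},\qquad\eta=3E^{2/3},\qquad M=E^{-1/3}/6.$$

For $j\notin A$, raise each $h_j(a)$ by $\eta v_j(a)$. For $k\in A$ and $a\ne\sigma_k$, raise each $h_k(a)$ other than $x$ by $\delta$. Finally, take $x$ in the interval $W=[x^*+\delta,\ x^*+2\delta]$. By Eq. (2), the new Gibbs distribution is

$$\pi'(s)\propto\pi^*(s)\,e^{-\beta[\eta\Delta^*(s)+D(s)]},\tag{11}$$

where $D=0$ if $s_A=\sigma$ and $D\ge\delta$ otherwise. The new cost satisfies $\Delta'\le\Delta^*+(|A|+1)\delta$.

On $B_\alpha$, the total weight on the right of Eq. (11) is at least $e^{-\beta(1+\eta)E}\ge e^{-2\beta E}$. Configurations with $s_A=\sigma$ and $\Delta^*>\delta$ have weight at most $e^{-\beta\eta\delta}=e^{-3\beta E}$. Those with $s_A\ne\sigma$ and $\Delta^*\ge-M$ have weight at most $e^{-\beta(\delta-\eta M)}\le e^{-3\beta E}$. Hence $\pi'(G_1\cup G_2)\ge1/2$, where

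$$G_1=\{s_A=\sigma,\ \Delta'\le(|A|+2)\delta\},\qquad G_2=\{\Delta'\le-M/2\}.$$

Let $\Phi=\int_W\rho(x)\,\pi'(G_1\cup G_2)\,dx$, so that $0\le\Phi\le\delta$. We have just shown

$$\langle\Phi\rangle\ge c\,\delta\,\langle\rho(x^*)\mathbf 1_{B_\alpha}\rangle.\tag{12}$$

Now regard $\Phi$, including the interval $W$, as a function of the shifted variables other than $x$. Their shift is deterministic and has Euclidean norm at most $C\delta$. By (i),

$$\int\left[\sqrt{\rho(z+y)}-\sqrt{\rho(z)}\right]^2dz\le y^2/4.$$

These squared Hellinger distances are subadditive over independent variables, and the Hellinger distance bounds the total variation distance. The shifted and original disorder laws thus differ by at most $C\delta$ in total variation. Replacing one by the other gives

$$\langle\Phi\rangle\le\Pr(G_1)+\Pr(x\in W,\ G_2)+C\delta^2,\tag{13}$$

where the probabilities now refer to the original ensemble and $W$ is still independent of $x$.

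By Eq. (7), the first term is at most $C\delta/\sqrt{\ln(1/E)}$. On $G_2$, either $x\le-M/4$ or $\Delta_\alpha-x\le-M/4$. The first case contributes at most $C\delta/M$, because $\rho(x)\le\int_{-\infty}^x\rho$. The second event is determined by $s$ and the other disorder. It has probability at most $C/M$, by (i) and $\langle X_\alpha^2\rangle\le C$, and the bound $m\le1$ supplies a factor $\delta$ for $x\in W$. Since $1/M=6\delta$, Eqs. (12) and (13) give Eq. (10).

We can now bound the response. For fixed disorder, let $Q_b$ be the probability that $s_0(0)\ne b$ and $s_0(t)=b$, so that $\chi(t)=\beta\sum_b\langle Q_b\rangle$. The autocorrelation functions of a reversible process are nonnegative, which gives

$$Q_b\le\pi_b(1-\pi_b)\le e^{-\beta|x-x^*|}.$$

Also, $Q_b$ is at most $t$ times the equilibrium flux into well $b$. Let $s^\alpha$ be the configuration after the move. By detailed balance and $\pi\le2\pi^*$, the flux through $\alpha$ is at most

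$$\Gamma\sum_{s_A=\sigma}\min[\pi(s),\pi(s^\alpha)]\le2\Gamma\sum_{s_A=\sigma}\pi^*(s)\min(1,e^{-\beta\Delta^*}).$$

Outside $B_\alpha$ this is at most $4\Gamma e^{-\beta E}$. If none of the finitely many $B_\alpha$ occurs, the geometric mean of the two bounds on $Q_b$ gives

$$Q_b\le C\sqrt{\Gamma t}\;e^{-\beta E/2}\,e^{-\beta|x-x^*|/2}.$$

We integrate over $x$, using $\rho(x)\le\rho(x^*)e^{|x-x^*|}$ and $\beta\ge4$. With Eq. (10),

$$\chi(t)\le\frac{C}{\sqrt{\ln(1/E)}}+C\sqrt{\Gamma t}\;e^{-\beta E/2}.\tag{14}$$

Choose $E=E_t+\sqrt T\le2\sqrt{E_t}$. The last term is then at most $Ce^{-1/(2\sqrt{E_t})}$, which proves the upper bound in Eq. (4).

For the static bound, let $F_a$ be the free energy with $s_0=a$ fixed and $h_0(a)$ omitted. Put

$$Y=\max_{a,b}\Big|\sum_j[J_{0j}(b,s_j)-J_{0j}(a,s_j)]\Big|,$$

so that $\langle Y\rangle\le C$. If $a$ is the most probable well, then $\pi_a\ge1/3$, and Jensen's inequality gives $F_b-F_a\le3\pi(Y)$ for every $b$. The choice of $a$ also gives $F_b-F_a\ge h_0(a)-h_0(b)$. Thus there is a constant $R$ such that all differences of the $F_a$ are at most $R$ with probability at least $1/2$.

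The $F_a$ are independent of $h_0$. Given such values of the $F_a$, the conditions

$$0\le h_0(1)\le1,\qquad|h_0(2)+F_2-h_0(1)-F_1|\le T,\qquad h_0(3)\ge R+1\tag{15}$$

hold with probability at least $cT$, and they imply $\pi_1,\pi_2\ge c$. Hence $\chi_s\ge c$, and the proof of Eq. (4) is complete.

The range of the interaction is essential. *Assume (i), and suppose that $|J_{0j}(a,b)|\le\psi_j$ with $\Psi=\sum_j\psi_j<\infty$, uniformly in $L$ and in the site 0. Let single orbitals jump at rates between $\Gamma'\min(1,e^{-\beta\Delta})$ and $\Gamma$. Then at all sufficiently low temperatures,*

$$\chi\big(1/(4\Gamma)\big)\ge c\,\Gamma'/\Gamma.\tag{16}$$

To see this, let $r(s)\le2\Gamma$ be the total jump rate of orbital 0. The generator, applied to the three well indicators, has squared norms that sum to at most $2\pi(r^2)\le4\Gamma\pi(r)$. The inequality $1-e^{-z}\ge z-z^2/2$ then gives

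$$\chi(t)\ge\beta\langle r\rangle\,t\,(1-2\Gamma t).$$

Let $\mu_a$ be the distribution of the other orbitals given $s_0=a$, and let $\|\cdot\|$ denote total variation distance. Then

$$\pi(r)\ge\Gamma'\min(\pi_1,\pi_2)\,(1-\|\mu_1-\mu_2\|).$$

The $\mu_a$ do not depend on $h_0$, and $|F_a-F_b|\le2\Psi$. By Eq. (15), the average of $\min(\pi_1,\pi_2)$ over $h_0$ is at least $cT$. It remains to show $\langle1-\|\mu_1-\mu_2\|\rangle\ge c$.

We pass from $\mu_1$ to $\mu_2$ by shifting the $h_j(a)$ one at a time, each by at most $2\psi_j$. The variation distance of one step equals the change in the occupation of that well. This occupation is monotone in $h_j(a)$, so the average change is at most $2\psi_j\max\rho\le\psi_j$.

Choose a finite set of near sites outside which $\sum\psi_j\le1/12$. The far sites then contribute at most $1/4$ on average, whatever the disorder at the near sites. With a fixed positive probability, each near site has one well lower than the other two by $2\Psi+1$. Such a site stays in that well with probability at least $1-2e^{-\beta}$ at every step, so the near sites contribute only $O(e^{-\beta})$. This proves Eq. (16). A tunneling line of finite strength thus survives for every interaction decaying as $r^{-3-\epsilon}$, and disappears for the elastic $r^{-3}$ interaction.

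The bounds translate directly into the quantities fitted in Ref. [5]. The response is a positive mixture of Debye terms, and

$$\left|\frac{\lambda}{\lambda+i\omega}\right|\le1.6\,(1-e^{-\lambda/\omega}).$$

The orbital permittivity at frequency $\omega$ is therefore at most $1.6\,(np^2/\varepsilon_0)\chi(1/\omega)$ in modulus. A Cole-Cole line of strength $\Delta\varepsilon$ and time constant $\tau$ contributes $\Delta\varepsilon/2$ to $\varepsilon'$ at $\omega\tau=1$, whatever its width. Any such line in the orbital spectrum must obey

$$\Delta\varepsilon\le\frac{np^2}{\varepsilon_0}\,\frac{C}{\sqrt{\ln\{1/[T\ln(e+\Gamma\tau)]\}}}.\tag{17}$$

A constant $\tau$ is possible only if $\Delta\varepsilon$ itself tends to zero. For independent centers with the same random strains, only $T\Delta\varepsilon$ would vanish. The decrease of the loss amplitude on cooling reported in Ref. [5] agrees qualitatively with this. Moreover, by Eq. (5), the median time $\tau_{1/2}$ exceeds 100 s at all temperatures below $E_{1/2}/\ln(e+\Gamma\times100\,\mathrm s)$. Faster tunneling lowers this guaranteed freezing temperature only logarithmically.

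Several limitations remain. The constants have not been evaluated, so Eq. (17) gives no numerical prediction at 1.4 K. Self-consistent theory [11,12] suggests the first power of the logarithm in Eq. (7), whereas we prove only its square root. The result concerns kinetic freezing and does not decide whether a thermodynamic transition exists. The model assumes uncorrelated random strains and tunnel splittings small compared with $T$. Pure exchanges of orbitals, like the resonant pairs of Ref. [19], have $P=0$ and are not covered; they might support a residual line. Finally, we have taken over the orbital assignment of the measured relaxation, although Maxwell-Wagner contributions have been noted in these crystals [20].

In conclusion, for elastically coupled JT orbitals in random strains, incoherent tunneling that changes the net distortion does not limit the relaxation time. The static relaxation strength stays positive, while every fixed fraction of it slows down at least according to an Arrhenius law. Within this model, a plateau such as that at 0.1 s in FeCr₂S₄ describes a vanishing fraction of the response as $T\to0$, and the kinetic glass transition occurs at a positive temperature for every finite tunneling rate.

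---

[1] U. T. Höchli, K. Knorr, and A. Loidl, Adv. Phys. **39**, 405 (1990).

[2] F. Mehran and K. W. H. Stevens, Phys. Rev. B **27**, 2899 (1983).

[3] V. Tsurkan *et al.*, arXiv:cond-mat/0407026.

[4] R. Tong *et al.*, EPL **89**, 57002 (2010).

[5] R. Fichtl *et al.*, Phys. Rev. Lett. **94**, 027601 (2005); arXiv:cond-mat/0404737.

[6] R. Fichtl *et al.*, arXiv:cond-mat/0504487.

[7] J. Jäckle, Z. Phys. **257**, 212 (1972).

[8] V. Dobrosavljević and R. M. Stratt, Phys. Rev. B **36**, 8484 (1987).

[9] C. Manai and S. Warzel, arXiv:2608.23177.

[10] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975); A. L. Efros, *ibid.* **9**, 2021 (1976).

[11] S. D. Baranovskii, B. I. Shklovskii, and A. L. Efros, Sov. Phys. JETP **51**, 199 (1980).

[12] A. L. Burin, J. Low Temp. Phys. **100**, 309 (1995).

[13] A. Churkin *et al.*, arXiv:1307.0868.

[14] O. Asban, A. Amir, Y. Imry, and M. Schechter, arXiv:1612.08452.

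[15] A. M. Stoneham, Rev. Mod. Phys. **41**, 82 (1969).

[16] G. A. Gehring and K. A. Gehring, Rep. Prog. Phys. **38**, 1 (1975).

[17] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. III.

[18] F. Wegner, Z. Phys. B **44**, 9 (1981).

[19] A. L. Burin and I. Ya. Polishchuk, arXiv:cond-mat/0407377.

[20] J. Bertinshaw *et al.*, arXiv:1309.2140.
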